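\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\numberwithin{equation}{section}

\newcommand*{\defterm}[1]{\textit{#1}}
\newcommand*{\aA}{\mathcal{A}}
\newcommand*{\zset}{\mathbb{Z}}
\newcommand*{\qset}{\mathbb{Q}}
\newcommand*{\rset}{\mathbb{R}}
\newcommand*{\plac}{\mathrm{plac}}
\newcommand*{\placcong}{\equiv_{\plac}}
\newcommand*{\UT}{\mathrm{UT}}
\newcommand*{\lm}{\mathrm{lm}}
\newcommand*{\diag}{\mathrm{diag}}

\begin{document}

\title[Shortest identities of plactic monoids]{The shortest identities of plactic monoids have quadratic length}
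\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The plactic monoid of rank $n$, whose elements are the Young tableaux with entries at most $n$, is known to satisfy a
  non-trivial identity. The known identities for arbitrary rank are inherited from triangular tropical matrices of
  dimension about $n^2/4$ and are exponentially long, whereas the known lower bound on their length is linear. This paper
  shows that the true order of magnitude is $n^2$: there is an explicit identity of length $8n^2+4n$, and there is none
  of length less than $(n+1)(n+5)/4$. The upper bound comes from a theorem about powers of tableaux. In the standard
  tropical representation, these have a `diagonal form' from exponent $n-1$ onwards, although a general triangular
  matrix with the same index set needs an exponent of order $n^2$. The lower bound comes from showing that the two sides
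  of an identity must agree on the positions of the early occurrences of every short factor. Finally, these results are
  applied to show that the $m \times m$ upper triangular tropical matrices satisfy all identities of the plactic monoid
  of rank $n$ precisely when $m \leq n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The plactic monoid $\plac_n$ is the monoid of Young tableaux over the alphabet $\aA_n = \{1 < \ldots < n\}$.
Equivalently, it is obtained by identifying words that occupy corresponding positions in isomorphic components of the
crystal graph of $\mathfrak{sl}_n$. Cain \& Malheiro \cite{cm_hypoplactic} developed a parallel `quasi-crystal' theory
for its quotient, the hypoplactic monoid. Their final application was a proof that the hypoplactic monoid satisfies
$xyxy = yxyx$, whatever the rank, and they drew attention to the corresponding problem for $\plac_n$, which was then open
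for $n \geq 4$. (The case $n=3$ is due to Kubat \& Okni\'nski \cite{kubat_identities}.) They went on to find the shortest
identities of the hypoplactic, sylvester, Baxter, and other related monoids \cite{cm_identities}.

For the plactic monoid itself, the situation is more delicate. Write $\ell(n)$ for the least length of a non-trivial
identity satisfied by $\plac_n$. The following results are known:
\begin{itemize}
\item \textit{Lower bound}: Cain, Klein, Kubat, Malheiro \& Okni\'nski \cite{ckkmo} proved that $\ell(n) > n$. In
  particular, no single identity holds in every rank.
\item \textit{Existence}: Johnson \& Kambites \cite{johnson_kambites} found a faithful tropical representation of
  $\plac_n$. They deduced that $\plac_n$ satisfies every identity of the monoid $\UT_d$ of $d \times d$ upper triangular
  tropical matrices, where $d = \lfloor n^2/4\rfloor + 1$. The general constructions of identities for $\UT_d$, due to
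  Izhakian \cite{izhakian} and Okni\'nski \cite{okninski}, give words whose length is exponential in $d$.
\item \textit{Small rank}: Aird \cite{aird} found shorter identities for $\plac_4$ and showed that $\plac_4$ satisfies
  an identity that fails in $\UT_5$.
\end{itemize}
The aim of this paper is to close the gap between the first two results, up to a constant factor.

\begin{theorem}
  \label{thm:main}
  Let $n \geq 3$. Then
  \[
    \frac{(n+1)(n+5)}{4} \leq \ell(n) \leq 8n^2+4n.
  \]
  More precisely, let $a = xy$, $b = yx$, and $c = ba^{n-1}$. For all $n \geq 2$, the monoid $\plac_n$ satisfies the
  identity
  \begin{equation}
    \label{eq:identity}
    a^{n-1}c^{2n}\,ac\,c^{2n} = a^{n-1}c^{2n}\,ca\,c^{2n},
  \end{equation}
  which has length $8n^2+4n$ in the variables $x$ and $y$.
\end{theorem}

The lower bound applies to identities in any number of variables. The identity \eqref{eq:identity} cannot be obtained
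through $\UT_d$ in the way described above, because it already fails in $\UT_{n+1}$. Instead, the proof uses the
Johnson--Kambites representation together with a special property of the matrices in its image. These matrices are
indexed by the $k$-subsets of $\aA_n$, and a chain of such subsets can have $k(n-k)$ steps. One would therefore expect
their powers to settle down only at exponent $k(n-k)$. In fact, they do so at exponent $n-1$
(Theorem~\ref{thm:stable}). The reason is that they are the `shadows' of compounds of ordinary $n \times n$ matrices,
and these can be diagonalized.

Several ingredients are borrowed. The substitution $a = xy$, $b = yx$ goes back to Adian's identity for the bicyclic
monoid \cite{adian} and is also used in \cite{izhakian,okninski}. The diagonal form of a power is a variant of the CSR
expansions of Sergeev \& Schneider \cite{sergeev_schneider}; expansions of this kind were applied to identities of
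tropical matrices by Izhakian \& Merlet \cite{izhakian_merlet}. Lifting tableau combinatorics to totally non-negative
matrices is a standard technique; see, for example, Noumi \& Yamada \cite{noumi_yamada}.

The rest of the paper proceeds as follows. Section~\ref{sec:preliminaries} fixes terminology.
Section~\ref{sec:representation} recalls the tropical representation and lifts it to polynomial matrices.
Section~\ref{sec:powers} proves the theorem on powers, and Section~\ref{sec:upper} deduces \eqref{eq:identity} from it.
Section~\ref{sec:lower}, which is independent of the two preceding sections, proves the lower bound. Finally,
Section~\ref{sec:applications} gives consequences for varieties and states some questions.

\section{Preliminaries and notation}
\label{sec:preliminaries}

\subsection{Words and identities}

The $h$-th letter of a word $w$ is denoted $w_h$, and $|w|_i$ is the number of letters of $w$ that are equal to $i$. A
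word $z$ of length $m$ \defterm{occurs at position $h$} in $w$ if $w_h\cdots w_{h+m-1} = z$. Occurrences may overlap, and
they are counted from left to right. A positive integer $q$ is a \defterm{period} of $z$ if $z_h = z_{h+q}$ whenever both
sides are defined. If $\mathcal{P}$ is a statement, $[\mathcal{P}]$ is $1$ when $\mathcal{P}$ holds and $0$ otherwise.

An \defterm{identity} is a formal equality $U = V$ between non-empty words over an alphabet of variables. It is
\defterm{non-trivial} if the words are different, and its \defterm{length} is the greater of their lengths. A monoid
\defterm{satisfies} it if $U$ and $V$ take the same value under every substitution of elements for the variables.

\subsection{The plactic monoid}

For $w \in \aA_n^*$, let $\mathrm{P}(w)$ be the Young tableau obtained from $w$ by Schensted insertion; see
\cite{fulton} for background. Write $u \placcong v$ if $\mathrm{P}(u) = \mathrm{P}(v)$, so that
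$\plac_n = \aA_n^*/{\placcong}$.

For $1 \leq k \leq j \leq n$, let $g_k(w,j)$ be the greatest total length of $k$ disjoint (possibly empty)
non-decreasing subsequences of $w$ that use only letters from $\aA_j$. By Greene's theorem \cite{greene}, applied to the
word obtained by deleting the letters greater than $j$, the number $g_k(w,j)$ counts the entries at most $j$ in the first
$k$ rows of $\mathrm{P}(w)$. Hence
\begin{equation}
  \label{eq:greene}
  u \placcong v \iff g_k(u,j) = g_k(v,j) \text{ for all $1 \leq k \leq j \leq n$}.
\end{equation}

Two standard facts will be needed. First, $\placcong$ preserves the number of copies of each letter. Thus, if $\plac_n$
satisfies $U = V$, then each variable appears equally often in $U$ and in $V$. Second, reversing a word and replacing
each letter $i$ by $n+1-i$ induces an anti-automorphism of $\plac_n$. Thus the reverse of an identity of $\plac_n$ is
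again an identity of $\plac_n$.

\subsection{Tropical matrices}

A \defterm{tropical matrix} has entries in $\rset \cup \{-\infty\}$, and products are defined by
$(AB)_{\mu\nu} = \max_S (A_{\mu S} + B_{S\nu})$. Inequalities between tropical matrices are entrywise, and they are
preserved by multiplication. The identity matrix, which is the zeroth power of every matrix, has $0$ on the diagonal and
$-\infty$ elsewhere.

Consider matrices whose rows and columns are indexed by a finite partially ordered set. Call $C$ \defterm{triangular} if
its diagonal entries are finite and $C_{\mu\nu} = -\infty$ unless $\mu \leq \nu$. Call it \defterm{unitriangular} if,
in addition, its diagonal entries are $0$. For triangular $C$, let $D_C$ be the matrix obtained by replacing all
off-diagonal entries by $-\infty$. Then $D_C$ is invertible, $D_C \leq C$, and $D_{CC'} = D_CD_{C'}$.

\begin{definition}
  Let $N \geq 1$. A triangular matrix $C$ is \defterm{$N$-stable} if there are unitriangular matrices $X$ and $Y$ such
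  that $C^M = XD_C^MY$ for all $M \geq N$.
\end{definition}

\begin{lemma}
  \label{lem:idle}
  If $C$ is $N$-stable, then $C^M = C^ND_C^{M-2N}C^N$ for all $M \geq 2N$.
\end{lemma}

\begin{proof}
  Since $X$ and $Y$ are unitriangular, $C^N \geq XD_C^N$ and $C^N \geq D_C^NY$. Hence
  $C^ND_C^{M-2N}C^N \geq XD_C^MY = C^M$. The opposite inequality follows from $D_C \leq C$.
\end{proof}

\section{The tropical representation and its lift}
\label{sec:representation}

This section describes the representation of Johnson \& Kambites \cite{johnson_kambites} in the form needed later. The
short proofs are included so that the conventions are clear.

For $1 \leq k \leq n$, let $\Omega_k$ be the set of $k$-subsets of $\aA_n$. Write $\mu \leq \nu$ if, for each $p$, the
$p$-th smallest element of $\mu$ is at most the $p$-th smallest element of $\nu$. For a non-empty word
$w = w_1\cdots w_\ell$ over $\aA_n$, define a tropical matrix $\rho_k(w)$, indexed by $\Omega_k$, by
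\begin{equation}
  \label{eq:rho}
  \rho_k(w)_{\mu\nu} = \max\Bigl\{\,\sum_{h=1}^{\ell} [w_h \in S_h] : \mu \leq S_1 \leq \ldots \leq S_\ell \leq \nu \,\Bigr\},
\end{equation}
where the $S_h$ lie in $\Omega_k$ and $\max\emptyset = -\infty$. Clearly $\rho_k(ww') = \rho_k(w)\rho_k(w')$. The matrix
$\rho_k(w)$ is triangular, and its diagonal entry at $S$ is $\sum_{i \in S}|w|_i$.

\begin{lemma}
  \label{lem:entries}
  Let $k \leq j \leq n$, let $\mu = \{1,\ldots,k\}$, and let $\nu = \{j-k+1,\ldots,j\}$. Then
  $\rho_k(w)_{\mu\nu} = g_k(w,j)$.
\end{lemma}

\begin{proof}
  The sets between $\mu$ and $\nu$ are exactly the $k$-subsets of $\aA_j$. Given a chain as in \eqref{eq:rho}, the
  positions $h$ at which $w_h$ is the $p$-th smallest element of $S_h$ form a non-decreasing subsequence, and these
  subsequences are disjoint for $p = 1,\ldots,k$. Thus $\rho_k(w)_{\mu\nu} \leq g_k(w,j)$.

  For the converse, associate a set to any list $f_1 \leq \ldots \leq f_k$ of letters of $\aA_j$ as follows. Let
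  $e_1 = f_1$ and $e_p = \max(f_p,e_{p-1}+1)$, and let
  \[
    S(f) = \bigl\{\,\min(e_p,\,j-k+p) : 1 \leq p \leq k\,\bigr\}.
  \]
  This is a $k$-subset of $\aA_j$, and it depends monotonically on the list. Each $f_p$ is equal to some $e_{q}$: if
  $p' \leq p$ is greatest with $e_{p'} = f_{p'}$, then $e_{p'},\ldots,e_p$ are consecutive integers and
  $e_{p'} \leq f_p \leq e_p$. If $e_q \leq j-k+q$, then $e_q \in S(f)$. Otherwise $S(f)$ contains all of
  $j-k+q,\ldots,j$. In either case, $f_p \in S(f)$.

  Now take $k$ disjoint non-decreasing subsequences of $w$ over $\aA_j$. Extend each to a non-decreasing function
  $\{1,\ldots,\ell\} \to \aA_j$, and let $S_h$ be the set associated to the sorted list of the values of these functions
  at $h$. Then $S_1 \leq \ldots \leq S_\ell$, and $w_h \in S_h$ whenever $h$ belongs to one of the subsequences.
\end{proof}

\begin{corollary}
  \label{corol:faithful}
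  Let $u,v \in \aA_n^*$ be non-empty. If $\rho_k(u) = \rho_k(v)$ for all $k$, then $u \placcong v$.
\end{corollary}

\begin{proof}
  Combine Lemma~\ref{lem:entries} with \eqref{eq:greene}.
\end{proof}

For an ordinary $n \times n$ matrix $L$ and $\mu,\nu \in \Omega_k$, let $\Delta_{\mu\nu}(L)$ be the minor with rows
$\mu$ and columns $\nu$. The Cauchy--Binet formula states that
$\Delta_{\mu\nu}(LL') = \sum_S \Delta_{\mu S}(L)\Delta_{S\nu}(L')$. By convention, the zero polynomial has degree
$-\infty$.

\begin{lemma}
  \label{lem:lift}
  For each non-empty $w \in \aA_n^*$ there is an upper triangular $n \times n$ matrix $L(w)$ over $\zset[t]$, with
  diagonal entries $t^{|w|_1},\ldots,t^{|w|_n}$, such that every minor $\Delta_{\mu\nu}(L(w))$ has non-negative
  coefficients and has degree $\rho_k(w)_{\mu\nu}$, where $k = |\mu|$.
\end{lemma}

\begin{proof}
  Let $J_i$ be the ordinary identity matrix with an extra entry $1$ in position $(i,i+1)$. Then $\Delta_{\mu\nu}(J_i)$
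  is $1$ if $\nu$ is equal to $\mu$ or is obtained from $\mu$ by replacing $i$ by $i+1$, and is $0$ otherwise. One has
  $\mu \leq \nu$ if and only if $\nu$ can be reached from $\mu$ by such replacements, and fewer than $n^2$ are needed.
  Hence the matrix $J = (J_1\cdots J_{n-1})^{n^2}$ has $\Delta_{\mu\nu}(J) > 0$ if $\mu \leq \nu$, and
  $\Delta_{\mu\nu}(J) = 0$ otherwise.

  Let $T_i$ be the diagonal matrix with $t$ in position $i$ and $1$ in the other diagonal positions. Put
  $L(w) = JT_{w_1}JT_{w_2}\cdots JT_{w_\ell}J$. By the Cauchy--Binet formula, $\Delta_{\mu\nu}(L(w))$ is a sum over the
  chains in \eqref{eq:rho}, and each chain contributes a positive multiple of $t^{\sum_h [w_h \in S_h]}$.
\end{proof}

\section{Powers in the plactic monoid}
\label{sec:powers}

The next result is the key to the upper bound. The idea is to diagonalize the lifted matrix, so that each minor of its
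$M$-th power becomes a sum with one term for each $S \in \Omega_k$. The terms have different signs, and for small $M$
they really do cancel. The point is that their leading monomials are all different once $M \geq n-1$.

\begin{theorem}
  \label{thm:stable}
  Let $n \geq 2$ and $1 \leq k \leq n$. For every non-empty $w \in \aA_n^*$, the matrix $\rho_k(w)$ is $(n-1)$-stable.
\end{theorem}

\begin{proof}
  Work in the field $\qset(t,s_1,\ldots,s_n)$. Order the Laurent monomials lexicographically, comparing the exponents of
  $t$ first. The leading monomial $\lm(f)$ of a non-zero rational function $f$ is the quotient of the leading monomials
  of its numerator and denominator. Let $\deg f$ be the exponent of $t$ in $\lm(f)$, and let $\deg 0 = -\infty$.

  Let $Z = L(w)\,\diag(s_1,\ldots,s_n)$. All minors of $Z$ are polynomials with non-negative coefficients. So
  Lemma~\ref{lem:lift} and the Cauchy--Binet formula give
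  \begin{equation}
    \label{eq:degpower}
    \deg \Delta_{\mu\nu}(Z^M) = \bigl(\rho_k(w)^M\bigr)_{\mu\nu}.
  \end{equation}
  The matrix $Z$ is upper triangular, and its diagonal entries $z_i = t^{|w|_i}s_i$ are distinct monomials. Hence
  $Z = Q\,\diag(z_1,\ldots,z_n)\,Q^{-1}$ for some upper triangular matrix $Q$ with diagonal entries $1$. Fix
  $\mu,\nu \in \Omega_k$. Writing $z_S = \prod_{i \in S}z_i$, one obtains
  \begin{equation}
    \label{eq:spectral}
    \Delta_{\mu\nu}(Z^M) = \sum_{S \in \Omega_k} F_S\,z_S^M, \qquad\text{where } F_S = \Delta_{\mu S}(Q)\,\Delta_{S\nu}(Q^{-1}).
  \end{equation}

  The first task is to control the numerator and denominator of $F_S$. Consider the matrix
  $\Pi_S = \prod_{j \notin S}(Z - z_jI)$. It is diagonalized by $Q$, and its $i$-th eigenvalue is
  $\prod_{j \notin S}(z_i-z_j)$, which is non-zero exactly when $i \in S$. So $\Pi_S$ has rank $k$, and the Cauchy--Binet
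  formula gives
  \begin{equation}
    \label{eq:fraction}
    F_S = \frac{P_S}{\prod_{i \in S,\, j \notin S}(z_i - z_j)}, \qquad\text{where } P_S = \Delta_{\mu\nu}(\Pi_S).
  \end{equation}
  Note that $P_S$ is a polynomial. It has the following two properties:
  \begin{enumerate}
  \item If $i \in S$, then the exponent of $s_i$ in each monomial of $P_S$ is at least $[i \notin \mu]$.
  \item If $i \notin S$, then the exponent of $s_i$ in each monomial of $P_S$ is at most $k - [i \in \mu]$.
  \end{enumerate}

  To prove (1), suppose $i \in S \setminus \mu$ and specialize $s_i$ to $0$. Then the $i$-th column of $Z$ vanishes, so
  $\Pi_S$ multiplies the $i$-th standard basis vector by $\prod_{j \notin S}(-z_j)$, which is still non-zero. The column
  space of $\Pi_S$ therefore has dimension at most $k$ and contains a non-zero vector whose coordinates in $\mu$ are all
  zero. Hence the rows of $\Pi_S$ indexed by $\mu$ have rank less than $k$, and $P_S$ specializes to $0$.

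  To prove (2), apply the reasoning behind \eqref{eq:fraction} to $Z^{-1}$, which is also diagonalized by $Q$. Since
  $z_i^{-1} - z_j^{-1} = -(z_i-z_j)/z_iz_j$, comparing the two expressions for $F_S$ shows that
  \[
    P_S = \pm\, \Delta_{\mu\nu}(\Pi'_S) \prod_{i' \in S,\, j \notin S} z_{i'}z_j, \qquad\text{where } \Pi'_S = \prod_{j \notin S}(Z^{-1} - z_j^{-1}I).
  \]
  Let $i \notin S$. The product of the $z_{i'}z_j$ contains $s_i$ with exponent $k$. As
  $Z^{-1} = \diag(s_1^{-1},\ldots,s_n^{-1})\,L(w)^{-1}$, the entries of $\Pi'_S$ are polynomials in
  $s_1^{-1},\ldots,s_n^{-1}$ over $\zset[t,t^{-1}]$. Thus $s_i$ has exponent at most $k$ in $P_S$. Furthermore, the $i$-th
  row of $Z^{-1} - z_i^{-1}I$ is divisible by $s_i^{-1}$. This matrix can be taken as the first factor of $\Pi'_S$, so
  the $i$-th row of $\Pi'_S$ is divisible by $s_i^{-1}$. This lowers the bound by $1$ when $i \in \mu$, and (2) follows.

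  Now suppose that two non-zero terms of \eqref{eq:spectral}, indexed by $S \neq S'$, have the same leading monomial.
  Choose $i \in S \setminus S'$, and let $e$ be the exponent of $s_i$ in this monomial. The leading monomial of
  $z_i - z_j$ is the greater of $z_i$ and $z_j$. So \eqref{eq:fraction} and (1), applied to $S$, give
  \[
    e \geq M + [i \notin \mu] - \bigl|\{j \notin S : z_j < z_i\}\bigr|,
  \]
  while \eqref{eq:fraction} and (2), applied to $S'$, give
  \begin{align*}
    e &\leq k - [i \in \mu] - \bigl|\{j \in S' : z_j < z_i\}\bigr| \\
      &= \bigl|\{j \in S' : z_j > z_i\}\bigr| - [i \in \mu].
  \end{align*}
  Together these imply
  \[
    M + 1 \leq \bigl|\{j : z_j < z_i\}\bigr| + \bigl|\{j : z_j > z_i\}\bigr| = n-1.
  \]

  Consequently, if $M \geq n-1$, the non-zero terms of \eqref{eq:spectral} have distinct leading monomials, and the
  degree of their sum is the greatest of their degrees. Define unitriangular tropical matrices $X$ and $Y$ by
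  $X_{\mu S} = \deg\Delta_{\mu S}(Q)$ and $Y_{S\nu} = \deg\Delta_{S\nu}(Q^{-1})$. Since $\deg z_S$ is the diagonal entry
  of $\rho_k(w)$ at $S$, it follows from \eqref{eq:degpower} that $\rho_k(w)^M = XD_{\rho_k(w)}^MY$ for all
  $M \geq n-1$.
\end{proof}

\section{An identity of quadratic length}
\label{sec:upper}

Stability will be used twice. Inside a long power of $a$, it replaces one surplus letter $a$ by a diagonal matrix.
Inside a long power of $c$, it allows this diagonal matrix to move. The second step is dealt with first.

\begin{lemma}
  \label{lem:slide}
  Let $K \geq 1$. Let $G$ be a $K$-stable triangular matrix, and suppose that $D_G = D^K$, where $D$ is a diagonal
  matrix. Then, for $p,q \geq 2K$, the matrix $G^pDG^q$ depends only on $p+q$.
\end{lemma}

\begin{proof}
  Let $d(S)$ be the diagonal entry of $D$ at $S$. Since $D^K \leq G$, for all $i \geq 0$ one has $G^{i+1} \geq G^iD^K$
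  and $G^{i+1} \geq D^KG^i$; these inequalities are used without comment below.

  Fix $r \geq 4K$ and indices $\mu$ and $\nu$, and let
  \[
    \theta = \max_{0 \leq i \leq r}\;\max_S\; \bigl( (G^i)_{\mu S} + d(S) + (G^{r-i})_{S\nu} \bigr).
  \]
  The aim is to show that $(G^pDG^q)_{\mu\nu} = \theta$ whenever $p+q = r$ and $p,q \geq 2K$. The left-hand side is
  clearly at most $\theta$, so assume that $\theta$ is finite and choose $i$ and $S$ that attain it. Then
  \begin{equation}
    \label{eq:compressleft}
    (G^i)_{\mu S} \leq (G^{2K})_{\mu S} + (i-2K)K\,d(S).
  \end{equation}
  This is immediate if $i \leq 2K$. If $i > 2K$, then by Lemma~\ref{lem:idle} there is an index $R$ such that
  \[
    (G^i)_{\mu S} = (G^K)_{\mu R} + (i-2K)K\,d(R) + (G^K)_{RS}.
  \]
  It follows that
  \begin{align*}
    \theta &\geq (G^K)_{\mu R} + d(R) + (G^{r-K})_{R\nu} \\
           &\geq (G^i)_{\mu S} + d(R) + (G^{r-i})_{S\nu} = \theta + d(R) - d(S).
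  \end{align*}
  Hence $d(R) \leq d(S)$, which gives \eqref{eq:compressleft} in this case too. Symmetrically,
  \[
    (G^{r-i})_{S\nu} \leq (r-i-2K)K\,d(S) + (G^{2K})_{S\nu}.
  \]
  Adding these two estimates shows that
  \begin{align*}
    \theta &\leq (G^{2K})_{\mu S} + (r-4K)K\,d(S) + d(S) + (G^{2K})_{S\nu} \\
           &\leq (G^p)_{\mu S} + d(S) + (G^q)_{S\nu} \leq (G^pDG^q)_{\mu\nu}. \qedhere
  \end{align*}
\end{proof}

\begin{proposition}
  \label{prop:matrixidentity}
  Let $A$ and $B$ be triangular matrices with $D_A = D_B$, and suppose that both $A$ and $BA^N$ are $N$-stable. Then, for
  $p,q \geq 2N+2$, the matrix $A^N(BA^N)^pA(BA^N)^q$ depends only on $p+q$.
\end{proposition}

\begin{proof}
  Let $D = D_A$, and let $X$ and $Y$ be unitriangular matrices with $A^M = XD^MY$ for all $M \geq N$. Let $G = YBXD^N$.
  In the given product, one maximal power of $A$ has exponent $N+1$ and all others have exponent $N$. Rewriting each of
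  them gives
  \begin{equation}
    \label{eq:rewrite}
    A^N(BA^N)^pA(BA^N)^q = XD^N \cdot G^pDG^q \cdot Y.
  \end{equation}
  Let $E = D^{N+1}$, which is the diagonal part of both $G$ and $BA^N$. Let $X'$ and $Y'$ be unitriangular matrices with
  $(BA^N)^M = X'E^MY'$ for all $M \geq N$. For $M \geq N+1$,
  \[
    G^M = Y(BA^N)^{M-1}BXD^N = (YX')\,E^M\,(E^{-1}Y'BXD^N),
  \]
  and both bracketed factors on the right are unitriangular. So $G$ is $(N+1)$-stable. The result follows from
  \eqref{eq:rewrite} and Lemma~\ref{lem:slide} with $K = N+1$.
\end{proof}

\begin{theorem}
  \label{thm:upper}
  Let $n \geq 2$, and let $a,b \in \aA_n^*$ be such that $|a|_i = |b|_i$ for all $i$. For $p,q \geq 2n$, the plactic
  class of $a^{n-1}(ba^{n-1})^pa(ba^{n-1})^q$ depends only on $p+q$. In particular, $\plac_n$ satisfies
  \eqref{eq:identity}.
\end{theorem}

\begin{proof}
  Assume that $a$ and $b$ are non-empty, since otherwise there is nothing to prove. For each $k$, the matrices
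  $A = \rho_k(a)$ and $B = \rho_k(b)$ have the same diagonal. By Theorem~\ref{thm:stable}, both $A$ and
  $BA^{n-1} = \rho_k(ba^{n-1})$ are $(n-1)$-stable. The first assertion now follows from
  Proposition~\ref{prop:matrixidentity} and Corollary~\ref{corol:faithful}.

  For any words $x$ and $y$, the words $a = xy$ and $b = yx$ satisfy the hypothesis. The two sides of
  \eqref{eq:identity} are the cases $(p,q) = (2n,2n+1)$ and $(p,q) = (2n+1,2n)$.
\end{proof}

As words in $a$ and $b$, the two sides of \eqref{eq:identity} are different and have length
$(n-1) + n(4n+1) + 1 = 4n^2+2n$. They remain different when $a$ and $b$ are replaced by $xy$ and $yx$. Hence
$\ell(n) \leq 8n^2+4n$.

\section{Occurrences of factors and the lower bound}
\label{sec:lower}

A single non-decreasing subsequence can be made to locate the first occurrence of a factor. This section shows that $k$
disjoint subsequences can be made to locate the first $k$ occurrences of a factor of length $m$, and that the rank needed
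is only about $2k+m$, rather than $km$. The quadratic lower bound is a consequence of this economy.

\subsection{Paths and rectangles}

A \defterm{path} is a finite sequence $\pi(0) = 0,\pi(1),\ldots,\pi(\ell)$ of points of $\zset^{n-1}$; its
\defterm{steps} are the differences of consecutive points. Paths are concatenated by concatenating their sequences of
steps. A word $w$ over $\aA_n$ determines a path $\pi^w$, whose $i$-th coordinate is
\[
  \pi^w_i(h) = |w_1\cdots w_h|_i - |w_1\cdots w_h|_{i+1}.
\]

For $1 \leq k < n$, let $R_k$ be the rectangle $\{1,\ldots,k\} \times \{1,\ldots,n-k\}$ with the product order. Give the
cell $e = (p,j)$ the \defterm{label} $\lambda(e) = k-p+j$, which lies in $\{1,\ldots,n-1\}$. Define
\[
  \Phi_k(\pi) = \max_\tau \sum_{e \in R_k} \pi_{\lambda(e)}(\tau(e)),
\]
where $\tau$ ranges over the order-preserving maps $R_k \to \{0,\ldots,\ell\}$. The following reformulation of Greene's
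invariants is of the same type as the formulae for Pitman transforms in \cite{bbo}.

\begin{lemma}
  \label{lem:rectangle}
  For every non-empty $w \in \aA_n^*$, one has $g_k(w,n) = \Phi_k(\pi^w) + \sum_{i > n-k}|w|_i$. In particular,
  $\Phi_k(\pi^w)$ depends only on the plactic class of $w$.
\end{lemma}

\begin{proof}
  To the order ideal of $R_k$ whose $p$-th row has $r_p$ cells, associate the set
  $S = \{\,k+1-p+r_p : 1 \leq p \leq k\,\}$. This is an order isomorphism from the ideals of $R_k$ to $\Omega_k$. The
  whole rectangle corresponds to $\{n-k+1,\ldots,n\}$, and removing a maximal cell $e$ from an ideal replaces
  $\lambda(e)+1$ by $\lambda(e)$ in the corresponding set. Hence
  \[
    [i \in S] = [i > n-k] + \sum_e \bigl([i = \lambda(e)] - [i = \lambda(e)+1]\bigr),
  \]
  where $e$ ranges over the cells outside the ideal of $S$. Chains $S_1 \leq \ldots \leq S_\ell$ correspond bijectively
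  to order-preserving maps $\tau$, with $e$ lying outside the ideal of $S_h$ precisely when $h \leq \tau(e)$. Put
  $i = w_h$ and $S = S_h$ in the displayed equation, sum over $h$, and apply Lemma~\ref{lem:entries}.
\end{proof}

The next lemma allows arbitrary paths, rather than just words, to be substituted into an identity.

\begin{lemma}
  \label{lem:paths}
  Suppose $\plac_n$ satisfies $U = V$. Assign to each variable a path with at least one step, and let $\pi^U$ and
  $\pi^V$ be the concatenations spelt out by $U$ and $V$. Then $\Phi_k(\pi^U) = \Phi_k(\pi^V)$ for $1 \leq k < n$.
\end{lemma}

\begin{proof}
  For each step $v$ of the assigned paths, choose a non-empty word $w(v)$ whose path ends at $v$. Let $r \geq 1$.
  Replacing each step $v$ by the word $w(v)^r$ turns $\pi^U$ and $\pi^V$ into words $U_r$ and $V_r$, which are obtained
  from $U$ and $V$ by a substitution. So $U_r \placcong V_r$, and by Lemma~\ref{lem:rectangle} it suffices to prove that
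  $\Phi_k(\pi^{U_r})/r \to \Phi_k(\pi^U)$ as $r \to \infty$, and similarly for $V$.

  The path $\pi^{U_r}$ passes through the points $r\pi^U(h)$ in order, so $\Phi_k(\pi^{U_r}) \geq r\Phi_k(\pi^U)$. For
  the opposite estimate, extend $\pi^U$ to real arguments by linear interpolation. There is a non-decreasing real-valued
  function $\sigma$ such that the distance from $\pi^{U_r}(h)$ to $r\pi^U(\sigma(h))$ is bounded independently of $h$
  and $r$. Take an optimal map $\tau$ for $\pi^{U_r}$, and let $\xi$ be uniformly distributed in $[0,1)$. The map
  $e \mapsto \lfloor \sigma(\tau(e)) + \xi \rfloor$ is order-preserving, and the expected value of
  $\pi^U(\lfloor \sigma(\tau(e)) + \xi\rfloor)$ is $\pi^U(\sigma(\tau(e)))$. Hence
  $\Phi_k(\pi^{U_r}) \leq r\Phi_k(\pi^U) + O(1)$.
\end{proof}

\subsection{Locating occurrences}

\begin{theorem}
  \label{thm:occurrences}
  Let $k \geq 1$ and $m \geq 2$ be such that $2k+m \leq n+1$. Suppose $\plac_n$ satisfies $U = V$, and let $z$ be a word
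  of length $m$ in the variables. Then $z$ has at least $k$ occurrences in $U$ if and only if it has at least $k$
  occurrences in $V$, and in this case its first $k$ occurrences are at the same positions in both words.
\end{theorem}

\begin{proof}
  Let $\ell$ be the common length of $U$ and $V$. Choose an integer $\kappa > k\ell$ and let $H = \kappa km$. For
  $1 \leq j \leq m$, let $f_j$ be the standard basis vector of $\zset^{n-1}$ with index $k+j-1$, and let
  $\delta = (\kappa-1)f_1 - \kappa f_m$. Assign to each variable $x$ the path whose successive points are
  \[
    0,\quad \delta + H[z_m = x]f_m,\quad \ldots,\quad \delta + H[z_1 = x]f_1,\quad \delta.
  \]

  Let $W$ be either $U$ or $V$. Index the initial point of $\pi^W$ by $(0,0)$, and index the $m+1$ points contributed by
  the letter $W_h$ by $(h,m),\ldots,(h,1),(h,0)$, in that order. Thus the point with index $(h,0)$ is $h\delta$, and for
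  $j \geq 1$ the point with index $(h,j)$ is $h\delta + H[z_j = W_h]f_j$.

  Only cells with labels $k,\ldots,k+m-1$ contribute to $\Phi_k(\pi^W)$. Since $2k+m \leq n+1$, these are the $km$ cells
  $e_{p,j} = (p,p+j-1)$ with $1 \leq p \leq k$ and $1 \leq j \leq m$, where $e_{p,j}$ has label $k+j-1$. Note that
  \begin{equation}
    \label{eq:band}
    e_{p,j} < e_{p,j+1} < e_{p+1,j}
  \end{equation}
  whenever these cells are defined. Let $\tau$ be an order-preserving map, and let $h_{p,j}$ be the first component of
  $\tau(e_{p,j})$. Call $e_{p,j}$ a \defterm{hit} if $\tau(e_{p,j}) = (h_{p,j},j)$ and $W_{h_{p,j}} = z_j$. Then the sum
  defining $\Phi_k(\pi^W)$ is $kmH - \kappa k(m-1) - \psi(\tau)$, where
  \[
    \psi(\tau) = H\cdot(\text{number of non-hits}) + \kappa\sum_{p=1}^k \bigl(h_{p,m} - h_{p,1} - (m-1)\bigr) + \sum_{p=1}^k h_{p,1}.
  \]
  By Lemma~\ref{lem:paths}, the minimum of $\psi$ is the same for $U$ and for $V$. This minimum can be computed as
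  follows.

  If there is a non-hit, then $\psi(\tau) \geq H - \kappa k(m-1) > k\ell$, since $h_{p,m} \geq h_{p,1}$. Suppose instead
  that all $km$ cells are hits. Because $(h,j+1)$ precedes $(h,j)$, it follows from \eqref{eq:band} that
  $h_{p,j} < h_{p,j+1} \leq h_{p+1,j}$. Hence $h_{1,1} < \ldots < h_{k,1}$ and $h_{p,m} - h_{p,1} \geq m-1$. If this last
  inequality is strict for some $p$, then $\psi(\tau) \geq \kappa > k\ell$. Otherwise, $z$ occurs in $W$ at each of the
  positions $h_{1,1},\ldots,h_{k,1}$, and $\psi(\tau)$ is the sum of these positions.

  Conversely, suppose $z$ occurs at positions $h_1 < \ldots < h_k$, and set $\tau(e_{p,j}) = (h_p+j-1,j)$. If
  $e_{p,j} \leq e_{p',j'}$, then $p \leq p'$ and $p+j \leq p'+j'$. So $h_p + j \leq h_{p'} + j'$, and equality forces
  $j' \leq j$. Thus $\tau$ is order-preserving on the cells $e_{p,j}$. Extend it to $R_k$ by sending each other cell to
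  the latest index assigned to a cell $e_{p,j}$ below it in the order, or to $(0,0)$ if there is none. Then
  $\psi(\tau) = h_1 + \ldots + h_k \leq k\ell$.

  Therefore the minimum of $\psi$ exceeds $k\ell$ if $z$ has fewer than $k$ occurrences in $W$, and otherwise it is the
  sum of the positions of the first $k$ occurrences. The same argument applies with any smaller positive integer in place
  of $k$, so the individual positions agree.
\end{proof}

\subsection{The first difference}

It remains to observe that two factors which differ only in their last letter cannot both recur quickly. This is a simple
instance of the periodicity phenomenon of Fine \& Wilf \cite{fine_wilf}.

\begin{lemma}
  \label{lem:periods}
  Let $v$ be a word of length $m-1$, and let $x$ and $y$ be different letters. If $q$ and $q'$ are periods of $vx$ and
  $vy$ respectively, then $q+q' \geq m$.
\end{lemma}

\begin{proof}
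  Both $q$ and $q'$ are periods of $v$. If $q+q' < m$, then $x = v_{m-q} = v_{m-q-q'} = v_{m-q'} = y$, which is a
  contradiction.
\end{proof}

\begin{proposition}
  \label{prop:firstdifference}
  Let $k \geq 1$ and $m \geq 2$ be such that $2k+m \leq n+1$. Suppose $\plac_n$ satisfies a non-trivial identity
  $U = V$, and let $h$ be the first position at which $U$ and $V$ differ. Then $h \geq (k+1)m$.
\end{proposition}

\begin{proof}
  The words $U$ and $V$ are different rearrangements of the same letters, so they have length at least $2$. If
  $h \leq m$, then the prefix of $U$ of length $\max(h,2)$ occurs at position $1$ in $U$ but not in $V$, contrary to
  Theorem~\ref{thm:occurrences}. So $h > m$.

  Let $x = U_h$ and $y = V_h$, and let $v$ be the word formed by the preceding $m-1$ letters. At position $h-m+1$, the
  word $vx$ occurs in $U$ but not in $V$. By Theorem~\ref{thm:occurrences}, this is not one of its first $k$ occurrences
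  in $U$. Hence $vx$ occurs at least $k$ times in the common prefix $U_1\cdots U_{h-1}$, and similarly so does $vy$.

  Let $q,q' \leq m$ be the least periods of $vx$ and $vy$. List the occurrences of $v$ in the common prefix; the last is
  at position $h-m+1$. Suppose that one of them is followed by $x$ and that the next begins $d$ positions later. Then
  either $d \geq m$ or $d$ is a period of $vx$, and so $d \geq q$. Likewise, $d \geq q'$ after an occurrence that is
  followed by $y$. Summing these distances and using Lemma~\ref{lem:periods} gives $h-m \geq k(q+q') \geq km$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The identity \eqref{eq:identity} and the upper bound were established in Section~\ref{sec:upper}. For the lower bound,
  let $n \geq 3$, and suppose $\plac_n$ satisfies a non-trivial identity $U = V$ of length $\ell$. Let
  $k = \lfloor (n+1)/4 \rfloor$ and $m = n+1-2k$, so that $k \geq 1$ and $m \geq 2$.

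  Since $U$ is a rearrangement of $V$, the first and last positions at which they differ are distinct. Applying
  Proposition~\ref{prop:firstdifference} to the identity and to its reverse therefore gives $\ell \geq 2(k+1)m$. The
  numbers $2(k+1)$ and $m$ have sum $n+3$, and each is within $1$ of $(n+3)/2$. Hence
  \[
    \ell \geq \frac{(n+3)^2}{4} - 1 = \frac{(n+1)(n+5)}{4}. \qedhere
  \]
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Triangular tropical matrices}

Recall that $\UT_m$ is the monoid of $m \times m$ tropical matrices whose entries below the diagonal are $-\infty$.
Johnson \& Kambites \cite{johnson_kambites} proved that $\UT_n$ satisfies every identity of $\plac_n$. Their theorem
turns out to be best possible in every rank. (The case $n=4$ is due to Aird \cite{aird}.)

\begin{theorem}
  \label{thm:ut}
  Let $n \geq 2$. The identity \eqref{eq:identity} fails in $\UT_{n+1}$. Consequently, $\UT_m$ satisfies all identities
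  of $\plac_n$ if and only if $m \leq n$.
\end{theorem}

\begin{proof}
  Index rows and columns by $0,\ldots,n$, and choose $H > 4n^2+2n$. Let $d_0 = 0$, let $d_n = 1$, and let $d_i = -H$ for
  $0 < i < n$. Define $x,y \in \UT_{n+1}$ by
  \[
    x_{ii} = d_i - Hi, \qquad x_{i-1,i} = -Hi, \qquad y_{ii} = Hi,
  \]
  with all other entries $-\infty$. Then $a = xy$ and $b = yx$ both have diagonal entries $d_i$. Their only other finite
  entries are $a_{i-1,i} = 0$ and $b_{i-1,i} = -H$.

  The $(0,n)$ entry of a product of matrices $a$ and $b$ is the greatest weight of a walk from $0$ to $n$ that, at each
  factor, either stays in place or advances by one. For either side of \eqref{eq:identity}, a walk that uses an entry
  $-H$ has negative weight. Any other walk makes all $n$ advances along an occurrence of $a^n$, and its weight is the
  number of factors after that occurrence. Each side has exactly one occurrence of $a^n$, and the resulting weights are
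  $n(2n+1)$ and $2n^2$. So the two sides are different.

  The second assertion follows from the first and the theorem of Johnson \& Kambites, since $\UT_m$ embeds as a
  subsemigroup of $\UT_{m+1}$.
\end{proof}

\begin{corollary}
  \label{corol:distinct}
  For $n \geq 2$, the identity \eqref{eq:identity} holds in $\plac_n$ but not in $\plac_{n+1}$. Thus the varieties
  generated by $\plac_2,\plac_3,\ldots$ form a strictly increasing chain.
\end{corollary}

\begin{proof}
  If the identity held in $\plac_{n+1}$, it would hold in $\UT_{n+1}$, contrary to Theorem~\ref{thm:ut}. The varieties
  are nested because $\plac_n$ is a submonoid of $\plac_{n+1}$.
\end{proof}

\begin{remark}
  For $n \geq 3$, the exponent $n-1$ in Theorem~\ref{thm:stable} cannot be lowered. If all the matrices $\rho_k(w)$ were
  $(n-2)$-stable, then Proposition~\ref{prop:matrixidentity} with $N = n-2$ would show that $\plac_n$ satisfies the
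  identity \eqref{eq:identity} for rank $n-1$, contrary to Corollary~\ref{corol:distinct}.
\end{remark}

\subsection{Separating words}

Theorem~\ref{thm:main} can also be read as a statement about how many letters are needed to tell two words apart using
Young tableaux.

\begin{corollary}
  The least $n$ such that any two different non-empty words of length at most $\ell$ can be distinguished by substituting
  elements of $\plac_n$ for their letters is $\Theta(\sqrt{\ell})$.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:main}, any $n \geq \max(3,2\sqrt{\ell})$ suffices, and no $n \geq 2$ with $8n^2+4n \leq \ell$
  does.
\end{proof}

\subsection{Exact constants and other types?}

Theorem~\ref{thm:main} fixes the order of $\ell(n)$, but its bounds differ asymptotically by a factor of $32$, and there
is no reason to believe that either constant is optimal.

\begin{question}
  Does $\ell(n)/n^2$ converge, and if so, what is its limit?
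\end{question}

The exponent $n-1$ in Theorem~\ref{thm:stable} is one less than the Coxeter number of $\mathfrak{sl}_n$. Furthermore,
Proposition~\ref{prop:matrixidentity} makes no reference to the type of the underlying root system. This suggests the
following:

\begin{question}
  Does the plactic monoid of a simple Lie algebra with Coxeter number $h$ have a shortest identity of length
  $\Theta(h^2)$?
\end{question}

\end{document}
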